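\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnonumber}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\V}{\mathcal V}
\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\ph}{\varphi}
\newcommand{\opto}{\rightsquigarrow}
\newcommand{\Bmod}{B\text{-}\mathbf{mod}}

\title{Equational Methods for Tannaka Duality of Weak Bialgebras\\
and Weak Hopf Algebras in Braided Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Tannaka construction assigns to a fibre functor its object of natural
endomorphisms. McCurdy proved that, for a separable Frobenius monoidal functor into a
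suitably complete braided category, this object is a weak bialgebra, and a weak Hopf
algebra when the domain has left duals. We give a short equational proof, with the same
hypotheses and the same structure maps. We write the axioms so that no two variables
change places, after which their verification involves no braiding. Two of the antipode
axioms come from one zigzag identity, and the third from one use of separability. The
same formulas also yield the adjunction between the Tannaka construction and
representation.
\end{abstract}

\section{Introduction}

Tannaka duality passes back and forth between an algebraic object and the forgetful
functor on its representations; Joyal and Street~\cite{JS} survey the subject. In one
direction, one starts from a functor $F\colon A\to\V$, forms the object $\tan F$ of its
natural endomorphisms, and asks what structure this object inherits. The main theorem of
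McCurdy~\cite{M11} gives the answer when $\V$ is braided and $F$ is separable Frobenius
monoidal: $\tan F$ is a weak bialgebra, and left duals in $A$ supply an antipode.

The proof in~\cite{M11} expands each side of each axiom into a string diagram, in which
the strands of $\tan F$ cross those of $F$, and then rearranges the diagram. Besides the
calculations in the text, this takes six figures, five of which fill a page. We remove
most of this work in two ways.

First, the braiding can be dealt with in advance. Every axiom can be written so that the
braiding occurs only inside the multiplication of a tensor power of $\tan F$, and that
multiplication is just composition of natural endomorphisms
(Lemma~\ref{discharge}). Each weak bialgebra axiom is then one of the axioms for $F$,
applied once or twice.

Second, the antipode axioms need not be computed separately. The comultiplication slides
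through evaluation and coevaluation, which reduces the first two axioms to the same
identity about $F$ alone. The third takes two pages of diagrams in~\cite{M11}. Here it
follows from the second by cancelling one idempotent, and the triple convolution is never
expanded.

The proof of the theorem uses only the elementary properties of braidings, duals and
ends. It assumes no result about weak bialgebras or Frobenius monoidal functors.

\subsection{Existing work}

For strong monoidal functors, the construction of a Hopf algebra, with the antipode
obtained by transposition, goes back to Ulbrich~\cite{U}; general base categories were
treated by Schauenburg~\cite{Sch} and Majid~\cite{Maj}. The universal property in
Proposition~\ref{universal} is the standard tool of that theory. Weak Hopf algebras are
due to B\"ohm, Nill and Szlach\'anyi~\cite{BNS}, and we use the braided version found in
Pastro and Street~\cite{PS}. The product form~\eqref{unit} of the unit axioms is already
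in~\cite{BNS} and is noted in~\cite{M11}. The identities~\eqref{absorb} are versions of
familiar ones from~\cite{BNS}.

Separable Frobenius monoidal functors were introduced by Szlach\'anyi~\cite{Sz05}; see
also Day and Pastro~\cite{DP}. Over a commutative ring, one can reach weak bialgebras
through the theory of bialgebroids, as in~\cite{Sz05} and Chikhladze~\cite{C}.
Pfeiffer~\cite{P} works directly with modular categories, and B\"ohm, Lack and
Street~\cite{BLS} treat monadic functors. The closest work is of course
McCurdy's~\cite{M09,M11}, which contains the only proof we know of in the present
generality. The statements, the structure maps and the term ``discharged form'' are taken
from there, as is the knowledge of which axiom for $F$ is responsible for which weak
bialgebra axiom.

The operators of Section~\ref{operators} are not new either. They are the graded
morphisms of Wood~\cite{W}, or the parametrised morphisms of~\cite{CGHR}, and their
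interchange law is folklore (compare~\cite{G}). Our contribution is the shorter argument.

\subsection{Structure}

Section~\ref{elements} states the algebraic axioms and Section~\ref{operators} disposes
of the braiding. Section~\ref{tannaka} proves the theorem. Section~\ref{adjunction}, on
which nothing earlier depends, applies the same formulas to the Tannaka adjunction.

\section{Element Notation for Algebraic Objects}\label{elements}

Throughout, $\V$ is a braided monoidal category with unit $I$ and braiding $c$. We
suppress the associativity and unit constraints of all monoidal categories, and the name
of an object may stand for its identity.

\subsection{Basic Notions}

An \emph{element} of an object $M$, with \emph{parameter} $X$, is a morphism $X\to M$.
Elements are tensored as morphisms, and morphisms are applied to them by composition. In
an algebra $(H,\mu,\eta)$ we put $gh=\mu\circ(g\ox h)$ and $1=\eta$. The tensor product
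of two algebras is an algebra in the usual way: if $g,h,g',h'$ have parameters
$X,Y,X',Y'$, then
\begin{equation}\label{product}
(g\ox h)(g'\ox h')=(gg'\ox hh')\circ(X\ox c_{Y,X'}\ox Y').
\end{equation}

\begin{definition}[Weak Bialgebras]
A \emph{weak bialgebra} is an algebra $H$ with a coalgebra structure $(\Delta,\epsilon)$
such that, for all elements $g,h,k$ of $H$,
\begin{align}
\Delta(gh)&=(\Delta g)(\Delta h),\label{bialgebra}\\
(\Delta\ox H)(\Delta1)&=(\Delta1\ox1)(1\ox\Delta1)=(1\ox\Delta1)(\Delta1\ox1),
  \label{unit}\\
\epsilon(ghk)&=(\epsilon\ox\epsilon)\bigl((g\ox1)(\Delta h)(1\ox k)\bigr)
  =(\epsilon\ox\epsilon)\bigl((1\ox g)(\Delta h)(k\ox1)\bigr).\label{counit}
\end{align}
\end{definition}

\begin{observation}
These are the axioms of~\cite{PS,M11}, with the same crossings. Put $\omega=\Delta1$ and
$\beta=\epsilon\circ\mu$, and take $g,h,k$ to be the identity morphism of $H$. The middle
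terms of~\eqref{unit} and~\eqref{counit} are then
\[
(H\ox\mu\ox H)\circ(\omega\ox\omega)\qquad\text{and}\qquad
(\beta\ox\beta)\circ(H\ox\Delta\ox H),
\]
and the last terms are
\begin{gather*}
(H\ox\mu\ox H)\circ(c\ox H\ox H)\circ(H\ox\omega\ox H)\circ\omega,\\
\beta\circ(H\ox\beta\ox H)\circ(c\ox H\ox H)\circ(H\ox\Delta\ox H).
\end{gather*}
Naturality of $c$ gives $(c\ox H)\circ(H\ox\omega)=(H\ox c^{-1})\circ(\omega\ox H)$ and
$(H\ox\beta)\circ(c\ox H)=(\beta\ox H)\circ(H\ox c^{-1})$. So the last terms are the
middle ones with $\mu\circ c^{-1}$ and $c^{-1}\circ\Delta$ in the central position, which
is how they are usually written.
\end{observation}

\subsection{Canonical Idempotents and Hopf Notions}

\begin{definition}
The \emph{canonical idempotents} of a weak bialgebra are the endomorphisms
\begin{align*}
t(h)&=(\epsilon\ox H)\bigl((\Delta1)(h\ox1)\bigr),&
r(h)&=(H\ox\epsilon)\bigl((1\ox h)(\Delta1)\bigr),\\
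t'(h)&=(H\ox\epsilon)\bigl((\Delta1)(1\ox h)\bigr),&
r'(h)&=(\epsilon\ox H)\bigl((h\ox1)(\Delta1)\bigr).
\end{align*}
\end{definition}

\begin{definition}[Weak Hopf Algebras]
Let $u\star v=\mu\circ(u\ox v)\circ\Delta$ denote convolution. A \emph{weak Hopf algebra}
is a weak bialgebra with a morphism $S\colon H\to H$ such that
\[
S\star H=r,\qquad H\star S=t,\qquad S\star H\star S=S.
\]
\end{definition}

\section{Operator Notation for Functors}\label{operators}

\begin{definition}[Operators]
An \emph{operator} $a\colon P\opto Q$ consists of a parameter $X\in\V$ and a morphism
$|a|\colon X\ox P\to Q$. If $b$ has parameter $Y$ and source $P'$, then the composite $ab$
(defined when $b$ has target $P$) and the tensor product $a\ox b$ have parameter $X\ox Y$,
and
\[
|ab|=|a|\circ(X\ox|b|),\qquad |a\ox b|=(|a|\ox|b|)\circ(X\ox c_{Y,P}\ox P').
\]
For $u\colon X'\to X$, the \emph{reparametrization} $a[u]$ is given by $|a|\circ(u\ox P)$.
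\end{definition}

Composition is associative and unital. By naturality,
$a[u]\,b[v]=(ab)[u\ox v]$ and $a[u]\ox b[v]=(a\ox b)[u\ox v]$. The operators with
parameter $I$, called \emph{constants}, are the morphisms of $\V$ with their usual
composition and tensor product. We write $1$ for any identity operator.

\begin{lemma}\label{interchange}
The tensor product of operators is associative, with unit the identity of $I$. If
$a,b,a',b'$ have parameters $X,Y,X',Y'$, and $aa'$ and $bb'$ are defined, then
\begin{equation}\label{exchange}
(a\ox b)(a'\ox b')=(aa'\ox bb')[X\ox c_{Y,X'}\ox Y'].
\end{equation}
\end{lemma}

\begin{proof}
We omit identity factors. The unit law holds because $c_{X,I}$ and $c_{I,P}$ are
identities. Take three operators with parameters $X,Y,Z$, the first two having sources
$P,Q$. The two bracketings of their tensor product use the braids
$c_{Y,P}\circ c_{Z,P\ox Q}$ and $c_{Z,Q}\circ c_{Y\ox Z,P}$, and both equal
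$(c_{Y,P}\ox c_{Z,Q})\circ c_{Z,P}$.

Now let $P$ be the source of $a'$. By naturality of $c$, the two sides
of~\eqref{exchange} are $|aa'|\ox|bb'|$ preceded by $c_{Y,X'\ox P}\circ c_{Y',P}$ and by
$c_{Y\ox Y',P}\circ c_{Y,X'}$ respectively. Both braids equal
$c_{Y,P}\circ(c_{Y,X'}\ox c_{Y',P})$.
\end{proof}

In particular, \emph{the ordinary law $(a\ox b)(a'\ox b')=aa'\ox bb'$ holds whenever $b$
or $a'$ is constant}. After this section we need only this case, and we use it without
comment.

\begin{definition}[Discharged forms]
Let $F\colon A\to\V$ be a functor and $\alpha_x\colon H\ox Fx\to Fx$ a natural family,
regarded as operators $Fx\opto Fx$ with parameter $H$. The \emph{discharged form} of an
element $w$ of $H^{\ox n}$ is the natural family of operators
\[
w_{x_1,\dots,x_n}=(\alpha_{x_1}\ox\dots\ox\alpha_{x_n})[w].
\]
For $n=0$ this is $w$ itself, viewed as an operator $I\opto I$.
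\end{definition}

\begin{observation}[Pure tensors]\label{pure}
Any element $w$ of $M\ox N$ is a reparametrization of a pure tensor, since
$w=(\mathrm{id}_M\ox\mathrm{id}_N)\circ w$. All our operations commute with
reparametrization. Hence a formula in which each variable occurs once on each side, in
the same order, holds for all $w$ as soon as it holds for $w=g\ox h$.
\end{observation}

\begin{lemma}\label{discharge}
Discharging preserves tensor products. If $H$ is an algebra and $\alpha$ is an action,
that is, $(gh)_x=g_xh_x$ and $1_x=1$, then discharging takes products in $H^{\ox n}$ to
composites.
\end{lemma}

\begin{proof}
The first claim follows from $a[u]\ox b[v]=(a\ox b)[u\ox v]$. For the second, use
induction on $n$. It suffices to consider pure tensors in $H^{\ox(n-1)}\ox H$, and for
these, \eqref{product} and~\eqref{exchange} are the same formula.
\end{proof}

When $A$ is monoidal we write $xy$ for its tensor product and $I$ for its unit.

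\begin{definition}[\cite{Sz05,DP}]
A \emph{separable Frobenius monoidal functor} is a functor $F$ between monoidal categories
with natural maps $\ph\colon Fx\ox Fy\to F(xy)$ and $\psi\colon F(xy)\to Fx\ox Fy$, and
maps $\ph_0\colon I\to FI$ and $\psi_0\colon FI\to I$, such that
\begin{gather}
\ph(\ph\ox1)=\ph(1\ox\ph)=:\ph_3,\qquad(\psi\ox1)\psi=(1\ox\psi)\psi=:\psi_3,
  \label{Fassoc}\\
\ph(\ph_0\ox1)=1=\ph(1\ox\ph_0),\qquad(\psi_0\ox1)\psi=1=(1\ox\psi_0)\psi,
  \label{Funit}\\
(\ph\ox1)(1\ox\psi)=\psi_{xy,z}\,\ph_{x,yz},\qquad
(1\ox\ph)(\psi\ox1)=\psi_{x,yz}\,\ph_{xy,z},\label{Ffrob}\\
\ph\psi=1.\label{Fsep}
\end{gather}
\end{definition}

\section{The Tannaka Construction}\label{tannaka}

A \emph{left dual} of $x$ is an object $x^*$ with maps $e\colon x^*\ox x\to I$ and
$d\colon I\to x\ox x^*$ satisfying the triangle identities.

\begin{definition}
The category $\V$ is \emph{monoidally complete} if it has small limits and tensoring with
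any object preserves them. A functor $F\colon A\to\V$ into such a category is \emph{of
reconstruction type} if $A$ is essentially small and every $Fx$ has a left dual. We then
put
\[
\tan F=\int_{x\in A}Fx\ox(Fx)^*,
\]
and define $\alpha_x\colon\tan F\ox Fx\to Fx$ by projecting from the end and evaluating.
\end{definition}

The goal of this section is the following result.

\begin{theoremnonumber}[McCurdy]
If $F\colon A\to\V$ is separable Frobenius monoidal and of reconstruction type, then
$\tan F$ is a weak bialgebra. If in addition $A$ has left duals, it is a weak Hopf
algebra.
\end{theoremnonumber}

Fix such an $F$ and write $H=\tan F$.

\begin{proposition}\label{universal}
Discharging is a bijection from elements of $H^{\ox n}$ with parameter $X$ to natural
families of operators on $Fx_1\ox\dots\ox Fx_n$ with parameter $X$.
\end{proposition}

\begin{proof}
For any objects $M,N$, the functor $M\ox-\ox N$ preserves the end. So morphisms
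$w\colon X\to M\ox H\ox N$ correspond to dinatural families
$X\to M\ox Fx\ox(Fx)^*\ox N$. Composing with $c_{N,(Fx)^*}^{-1}$ and transposing, we find
that they correspond to natural families $X\ox Fx\to M\ox Fx\ox N$, with $w$ going to
\[
(M\ox|\alpha_x|\ox N)\circ(M\ox H\ox c_{N,Fx})\circ(w\ox Fx).
\]
This bijection is natural in $X$ and $M$. Applying it to each factor of $H^{\ox n}$ in
turn, from left to right, gives the discharged form.
\end{proof}

\subsection{Definition of the Structure}

The structure maps are specified by
\begin{gather}
(gh)_x=g_xh_x,\qquad 1_x=1,\label{defalg}\\
(\Delta h)_{x,y}=\psi\,h_{xy}\,\ph,\qquad\epsilon(h)=\psi_0\,h_I\,\ph_0.\label{defcoalg}
\end{gather}
That is, we take $g=h=\mathrm{id}_H$ and use Proposition~\ref{universal} to define
$\mu,\eta,\Delta,\epsilon$. The formulas then hold for all elements by reparametrization.

\begin{proposition}
These maps make $H$ an algebra and a coalgebra.
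\end{proposition}

\begin{proof}
The algebra laws are those for composition of operators. For an element $w$ of $H\ox H$,
\[
\bigl((\Delta\ox H)w\bigr)_{x,y,z}=(\psi\ox1)\,w_{xy,z}\,(\ph\ox1),\qquad
\bigl((\epsilon\ox H)w\bigr)_x=(\psi_0\ox1)\,w_{I,x}\,(\ph_0\ox1),
\]
since this is true of pure tensors; likewise in the second factor. Take $w=\Delta h$.
By~\eqref{Fassoc}, both iterated comultiplications discharge to $\psi_3h_{xyz}\ph_3$.
By~\eqref{Funit}, both counit composites discharge to $h_x$.
\end{proof}

When $A$ has left duals, we introduce the constants
\[
E=F(e)\,\ph\colon F(x^*)\ox Fx\to FI,\qquad D=\psi\,F(d)\colon FI\to Fx\ox F(x^*),
\]
and define $S\colon H\to H$ by
\begin{equation}\label{defS}
S(h)_x=(1\ox\psi_0E)(1\ox h_{x^*}\ox1)(D\ph_0\ox1).
\end{equation}
This family is natural in $x$. Indeed, if $u\colon x\to y$ has transpose
$u^*\colon y^*\to x^*$, then $(Fu\ox1)D_x=(1\ox Fu^*)D_y$, the map $Fu^*$ commutes with
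$h$, and $E_x(Fu^*\ox1)=E_y(1\ox Fu)$.

\subsection{Verification of Axioms}

By Proposition~\ref{universal} it suffices to compare discharged forms, and by
Lemma~\ref{discharge} products discharge to composites.

\begin{theorem}\label{wba}
With the structure~\eqref{defalg} and~\eqref{defcoalg}, $H$ is a weak bialgebra.
\end{theorem}

\begin{proof}
Axiom~\eqref{bialgebra} is separability:
$(\psi g_{xy}\ph)(\psi h_{xy}\ph)=\psi g_{xy}h_{xy}\ph$.

The first term of~\eqref{unit} discharges to $\psi_3\ph_3$. By~\eqref{Ffrob}, so do the
other two:
\[
(\psi\ph\ox1)(1\ox\psi\ph)=(\psi\ox1)\psi\,\ph(1\ox\ph),\qquad
(1\ox\psi\ph)(\psi\ph\ox1)=(1\ox\psi)\psi\,\ph(\ph\ox1).
\]

The last two terms of~\eqref{counit} are
\[
(\psi_0g_I\ox\psi_0)\psi\;h_I\;\ph(\ph_0\ox k_I\ph_0)\qquad\text{and}\qquad
(\psi_0\ox\psi_0g_I)\psi\;h_I\;\ph(k_I\ph_0\ox\ph_0).
\]
By~\eqref{Funit}, both equal $\psi_0g_Ih_Ik_I\ph_0=\epsilon(ghk)$.
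\end{proof}

\begin{lemma}\label{idempotents}
The canonical idempotents satisfy
\begin{align}
t(h)_x&=\ph(h_I\ph_0\ox1),& r(h)_x&=(1\ox\psi_0h_I)\psi,\label{tr}\\
\bigl((H\ox t)\Delta h\bigr)_{x,y}&=\psi\ph(h_x\ox1),&
\bigl((r\ox H)\Delta h\bigr)_{x,y}&=(1\ox h_y)\psi\ph.\label{absorb}
\end{align}
Reversing the tensor factors in~\eqref{tr} gives $t'(h)_x$ and $r'(h)_x$.
\end{lemma}

\begin{proof}
By definition $t(h)_x=(\psi_0\ox1)\psi\,\ph(h_I\ph_0\ox1)$ and
$r(h)_x=(1\ox\psi_0h_I)\psi\,\ph(1\ox\ph_0)$, with the factors reversed for $t'$ and $r'$.
So~\eqref{tr} follows from~\eqref{Funit}. By~\eqref{tr} and Observation~\ref{pure}, the
left-hand sides of~\eqref{absorb} are
\begin{align*}
(1\ox\ph)\bigl((\Delta h)_{x,I}(1\ox\ph_0)\ox1\bigr)&=(1\ox\ph)(\psi\ox1)(h_x\ox1),\\
\bigl(1\ox(\psi_0\ox1)(\Delta h)_{I,y}\bigr)(\psi\ox1)&=(1\ox h_y)(1\ox\ph)(\psi\ox1).
\end{align*}
Now apply~\eqref{Ffrob}.
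\end{proof}

\begin{theorem}\label{wha}
If $A$ has left duals, then~\eqref{defS} makes $H$ a weak Hopf algebra.
\end{theorem}

\begin{proof}
By separability and the naturality of $h$, the comultiplication slides through $E$
and~$D$:
\begin{equation}\label{slide}
E\,(\Delta h)_{x^*,x}=h_IE,\qquad(\Delta h)_{x,x^*}\,D=Dh_I.
\end{equation}
By~\eqref{Ffrob}, naturality and a triangle identity in $A$, we have the zigzag identity
\begin{equation}\label{zigzag}
(1\ox E)(D\ox1)=(1\ox Fe)\,\psi\ph\,(Fd\ox1)
=\psi\,F\bigl((1\ox e)(d\ox1)\bigr)\,\ph=\psi_{x,I}\,\ph_{I,x}.
\end{equation}
Finally, for any element $w$ of $H\ox H$,
\begin{align}
\bigl(\mu(S\ox H)w\bigr)_x&=(1\ox\psi_0E\,w_{x^*,x})(D\ph_0\ox1),\label{left}\\
\bigl(\mu(H\ox S)w\bigr)_x&=(1\ox\psi_0E)(w_{x,x^*}D\ph_0\ox1).\label{right}
\end{align}
To see this, take $w=g\ox h$. In $S(g)_xh_x$, move $h_x$ past the constant $D\ph_0$; in
$g_xS(h)_x$, move $g_x$ past the constant $\psi_0E$.

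Put $w=\Delta h$ in~\eqref{left} and~\eqref{right}, and apply~\eqref{slide}
and~\eqref{zigzag}. With~\eqref{Funit} and~\eqref{tr}, this gives
\begin{align*}
(S\star H)(h)_x&=(1\ox\psi_0h_I)\,\psi\ph\,(\ph_0\ox1)=r(h)_x,\\
(H\star S)(h)_x&=(1\ox\psi_0)\,\psi\ph\,(h_I\ph_0\ox1)=t(h)_x.
\end{align*}
In particular $S\star H\star S=S\star t$. Put $w=(H\ox t)\Delta h$ in~\eqref{left} and
apply~\eqref{absorb}. Since $E\psi\ph=E$ by separability,
\[
(S\star t)(h)_x=\bigl(1\ox\psi_0E\,\psi\ph\,(h_{x^*}\ox1)\bigr)(D\ph_0\ox1)=S(h)_x.
\qedhere
\]
\end{proof}

This completes the proof of McCurdy's theorem. The version with coends is the same
statement for $\V^{\mathrm{op}}$.

\begin{corollary}\label{strong}
If $F$ is strong monoidal, then $H$ is a bialgebra, and a Hopf algebra when $A$ has left
duals.
\end{corollary}

\begin{proof}
The equations $\psi\ph=1$, $\psi_0\ph_0=1$ and $\ph_0\psi_0=1$ give $\Delta1=1\ox1$,
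$\epsilon(1)=1$ and $\epsilon(gh)=\epsilon(g)\ox\epsilon(h)$ respectively. The first of
these gives $r=t=\eta\circ\epsilon$.
\end{proof}

\section{The Tannaka Adjunction}\label{adjunction}

McCurdy goes on to relate $\tan$ to representation. This too follows quickly from the
formulas above. Let $\V$ be monoidally complete, so that its idempotents split.

\subsection{Representations of Weak Bialgebras}

Call a natural action of a weak bialgebra on a separable Frobenius monoidal functor
\emph{compatible} if it satisfies~\eqref{defcoalg}. Lemma~\ref{idempotents} holds for
every compatible action, because its proof does not use Proposition~\ref{universal}.

To define the right adjoint we recall the following from~\cite{BLS}
and~\cite[Section~4]{PS}, dualizing as needed to obtain left modules. The modules over a
weak bialgebra $B$ form a monoidal category $(\Bmod,\bx,R)$, in which $M\bx N$ splits the
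action of $\Delta1$ on $M\ox N$, and $R$ splits $t$. The forgetful functor $U_B$ has a
separable Frobenius monoidal structure $(p,p_0,i,i_0)$ for which the action of $B$ is
compatible:
\[
(\Delta b)_{M,N}=i\,b_{M\bx N}\,p,\qquad\epsilon(b)=i_0\,b_R\,p_0.
\]
If $B$ is a weak Hopf algebra, the category of modules whose underlying objects have left
duals itself has left duals.

\begin{definition}[\cite{Sz03,M11}]
A \emph{weak morphism} $f\colon B\to H$ of weak bialgebras is an algebra morphism which
commutes with the four canonical idempotents and satisfies
\begin{equation}\label{weakmor}
(\Delta1)\bigl((f\ox f)\Delta b\bigr)=\Delta f(b)=\bigl((f\ox f)\Delta b\bigr)(\Delta1).
\end{equation}
\end{definition}

Weak morphisms compose, because $f\ox f$ is an algebra morphism and, by the case $b=1$,
the element $\Delta1$ absorbs $(f\ox f)\Delta1$ on either side.

\begin{definition}
Let $F$ and $G$ be separable Frobenius monoidal functors into $\V$, with structures
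$(\ph,\ph_0,\psi,\psi_0)$ and $(p,p_0,i,i_0)$. A \emph{morphism} $K\colon F\to G$ is a
separable Frobenius monoidal functor between their domains such that $GK=F$ and
\begin{equation}\label{over}
\ph=G(\ph^K)\,p,\qquad\ph_0=G(\ph^K_0)\,p_0,\qquad
\psi=i\,G(\psi^K),\qquad\psi_0=i_0\,G(\psi^K_0).
\end{equation}
\end{definition}

\subsection{Extension to Morphisms}

From now on we omit subscripts on $b$ when the context determines them.

\begin{proposition}\label{tanmor}
Let $K\colon F\to G$ be a morphism, where $F$ is of reconstruction type and $B$ acts
compatibly on $G$. Then $f(b)_x=b_{Kx}$ defines a weak morphism $f\colon B\to\tan F$.
\end{proposition}

\begin{proof}
By~\eqref{defalg}, $f$ is an algebra morphism. The discharged form of~\eqref{weakmor} is
\begin{equation}\label{weakdis}
\psi\ph\,(ibp)=\psi b\ph=(ibp)\,\psi\ph.
\end{equation}
This holds because $\ph i=G(\ph^K)$ and $p\psi=G(\psi^K)$ commute with $b$.
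By~\eqref{tr}, \eqref{over}, naturality and the unit laws for $K$,
\begin{align*}
t(f(b))_x&=G\bigl(\ph^K(\ph^K_0\ox1)\bigr)\,p\,(bp_0\ox1)=t(b)_{Kx},\\
r(f(b))_x&=(1\ox i_0b)\,i\,G\bigl((1\ox\psi^K_0)\psi^K\bigr)=r(b)_{Kx}.
\end{align*}
Reversing the tensor factors deals with $t'$ and $r'$.
\end{proof}

\begin{proposition}\label{modmor}
Let a weak bialgebra $H$ act compatibly on $F\colon A\to\V$, and let $f\colon B\to H$ be a
weak morphism. Let $Kx$ be the $B$-module $Fx$ on which $b$ acts as $f(b)_x$. Then
$K\colon A\to\Bmod$ is a morphism $F\to U_B$ in exactly one way.
\end{proposition}

\begin{proof}
Since $pi=1$, and by naturality and the unit laws for $U_B$, any module maps
satisfying~\eqref{over} must be
\[
\ph^K=\ph i,\qquad\psi^K=p\psi,\qquad
\ph^K_0=p_{R,KI}(1\ox\ph_0),\qquad\psi^K_0=(\psi_0\ox1)\,i_{KI,R}.
\]
We show that these are module maps and do satisfy~\eqref{over}. By hypothesis
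\eqref{weakdis} holds, so separability gives $\ph\,ibp=b\ph$ and $ibp\,\psi=\psi b$.
Composing with $i$ and $p$ respectively shows that $\ph^K$ and $\psi^K$ are module maps.
Taking $b=1$ gives the two binary equations of~\eqref{over}, and the unit laws for $U_B$
give the two nullary ones.

By~\eqref{tr} and~\eqref{Funit}, $t(h)_I\ph_0=h_I\ph_0$ and $\psi_0r(h)_I=\psi_0h_I$. As
$f$ commutes with $t$ and $r$, the same is true of the action of $B$ on $KI$. We may
therefore insert $t$ or $r$ into $\Delta b$ below, and apply~\eqref{absorb} for $U_B$:
\begin{align*}
b\,\ph^K_0&=p\,(\Delta b)(1\ox\ph_0)=p\,ip\,(b\ox\ph_0)=\ph^K_0\,b,\\
\psi^K_0\,b&=(\psi_0\ox1)(\Delta b)\,i=(\psi_0\ox b)\,ip\,i=b\,\psi^K_0.
\end{align*}

Finally, $K$ inherits its axioms from $F$. By~\eqref{over}, naturality and the axioms for
$U_B$,
\begin{gather*}
\ph^K(\ph^K\bx1)\,p_3=\ph_3=\ph^K(1\bx\ph^K)\,p_3,\qquad\ph^K\psi^K=\ph\psi=1,\\
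\ph^K(\ph^K_0\bx1)=\ph^K(\ph^K_0\bx1)\,p\,(p_0\ox1)=\ph(\ph_0\ox1)=1,\\
i\,(\ph^K\bx1)(1\bx\psi^K)\,p=(\ph^K\ox1)\,ip\,(1\ox\psi^K)
=(\ph\ox1)(1\ox\psi)=i\,\psi^K\ph^K\,p,
\end{gather*}
and the split epimorphisms $p,p_3$ and the split monomorphism $i$ can be cancelled. The
remaining axioms follow by reversing composition or tensor order in these lines.
\end{proof}

Proposition~\ref{tanmor} with $B=\tan G$ makes $\tan$ a contravariant functor.
Proposition~\ref{modmor} with $F=U_H$ does the same for $B\mapsto U_B$; here
functoriality follows from uniqueness.

\subsection{The Adjunction}

\begin{theorem}\label{bijection}
Let $F$ be separable Frobenius monoidal and of reconstruction type, and let $B$ be a weak
bialgebra. The formula $f(b)_x=b_{Kx}$ gives a bijection, natural in $F$ and $B$, between
weak morphisms $f\colon B\to\tan F$ and morphisms $K\colon F\to U_B$.
\end{theorem}

\begin{proof}
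By Proposition~\ref{universal} and~\eqref{defalg}, the formula is a natural bijection
between algebra morphisms $f$ and mere functors $K$ with $U_BK=F$. By
Propositions~\ref{tanmor} and~\ref{modmor}, $f$ is a weak morphism exactly when $K$ can be
made a morphism, and this can then be done in only one way.
\end{proof}

This is the bijection of the adjunction in~\cite{M11}. To read it as an adjunction one
needs $U_B$ to be of reconstruction type, which the 2011 text takes for granted. For the
category of all modules this can fail: take $B=I$ in the opposite of the category of
vector spaces. We therefore make the customary restriction.

\begin{corollary}
Suppose that the objects of $\V$ with left duals form an essentially small category. Let
$\operatorname{mod}B$ be the restriction of $U_B$ to modules on such objects. Then
$\tan\dashv\operatorname{mod}$ is an adjunction between separable Frobenius monoidal
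functors of reconstruction type and the opposite of the category of weak bialgebras. It
restricts to domains with left duals and weak Hopf algebras. Both adjunctions restrict
further to strong monoidal functors and non-weak bialgebras or Hopf algebras.
\end{corollary}

\begin{proof}
These modules form a monoidal subcategory, since $M\bx N$ is a retract of $M\ox N$ and the
Frobenius algebra $U_BR$ is self-dual. Every $K$ in Theorem~\ref{bijection} lands in it,
which gives the adjunction. The first restriction follows from Theorem~\ref{wha} and the
duals recalled above. For the second, use Corollary~\ref{strong} and the fact that $U_B$
is strong when $B$ is a bialgebra. Morphisms between strong functors into $U_B$ are strong
by~\eqref{over}. Weak morphisms between bialgebras preserve $\Delta$ and $\epsilon$,
because $\Delta1=1\ox1$ and $t=\eta\circ\epsilon$.
\end{proof}

\end{document}
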